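# A short proof of the characterization of max-plus matrices attaining the Dulmage–Mendelsohn and Wielandt bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merlet, Nowak and Sergeev characterized the max-plus matrices whose weak CSR threshold equals the Dulmage–Mendelsohn bound or the Wielandt bound. We give short, self-contained proofs of both characterizations, including the bounds themselves. The main observation is that an optimal walk passing through every pair (node, time modulo $g$) contains every optimal walk with the same origin as an initial segment. In particular it is periodic, and this determines the extremal structure.

## 1. Introduction

### Definitions

Let $A=(a_{ij})$ be an $n\times n$ matrix over $\mathbb R\cup\{-\infty\}$, with $n\ge2$. Its digraph has an arc $(i,j)$ of weight $a_{ij}$ whenever $a_{ij}$ is finite. We assume that this digraph has a cycle. A walk $W$ has *length* $|W|$, its number of arcs, and *weight* $w(W)$, the sum of their weights. Matrix products are max-plus and $\oplus$ is the entrywise maximum. Thus $(A^t)_{ij}$ is the greatest weight of a walk of length $t$ from $i$ to $j$. An empty maximum is $-\infty$.

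Let $\lambda$ be the greatest mean weight of a cycle. The cycles attaining it are *critical*, and their union is the *critical graph*. Let $g$ be the largest of the girths of the strong components of the critical graph. Let $\gamma$ be the least common multiple of their cyclicities, where the cyclicity of a component is the gcd of its cycle lengths.

Put $M=\bigoplus_{m\ge0}(A-\lambda)^{\gamma m}$, with $\lambda$ subtracted entrywise. Define four matrices by replacing the entries not kept by $-\infty$:

- $C$ keeps the critical columns of $M$, and $R$ keeps its critical rows;
- $S$ keeps the entries of $A$ on critical arcs;
- $B_N$ keeps the entries of $A$ with both indices noncritical.

Write $P_t=P_t[A]=CS^tR$, and put $P_t=-\infty$ for a matrix without cycles. The *weak CSR threshold* $T_1(A)$ is the least $T\ge 0$ such that
$$A^t=P_t\oplus B_N^t\qquad\text{for all }t\ge T.$$

### Known results

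Put
$$\mathrm{DM}(g,n)=g(n-2)+n,\qquad \mathrm{Wi}(n)=(n-1)^2+1=\mathrm{DM}(n-1,n).$$
These are the bounds of Dulmage and Mendelsohn [2] and Wielandt [9] on the exponent of a primitive digraph. Shao [8] studied the digraphs attaining the first. Merlet, Nowak and Sergeev proved in [5] that both numbers bound $T_1(A)$. Refinements using cyclicity and factor rank appear in [4].

The equality cases are the two main theorems of [6], which we now state. Given a numbering of the nodes, put
$$E=\{(i,i+1):1\le i<n\}\cup\{(n,1),(g,1)\},$$
$$F=\{(i,j): i,j>g,\ j\equiv i+1 \pmod g\}.$$
Let $A_1$ and $B_1$ agree with $A$ on $E$ and on $F$ respectively, and equal $-\infty$ elsewhere. Strict inequalities have their ordinary meaning, so the larger side is finite.

**Theorem A** ([6, Theorem 3.1]). *Let $g\ge2$ and $(g,n)\ne(2,2)$, and put $\tau=\mathrm{DM}(g,n)-1$. Then $T_1(A)=\mathrm{DM}(g,n)$ if and only if the nodes can be numbered so that:*

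1. *$\gcd(g,n)=1$;*
2. *the critical graph is strongly connected and has exactly one cycle of length $g$;*
3. *$1\,2\cdots g\,1$ is a critical cycle;*
4. *$a_{ij}<P_1[A_1]_{ij}$ for all $(i,j)\notin E\cup F$;*
5. *$(j-i-1)\lambda+a_{ij}<(A_1^{\,j-i})_{ij}$ for all $(i,j)\in F$ with $j>i+1$;*
6. *$(B_1^{\tau})_{g+1,n}<P_\tau[A_1]_{g+1,n}$.*

*In that case $1\,2\cdots n\,1$ is the unique heaviest Hamiltonian cycle. This property and condition 3 determine the numbering.*

**Theorem B** ([6, Theorem 3.7]). *Define $E$ and $A_1$ with $n-1$ in place of $g$. Then $T_1(A)=\mathrm{Wi}(n)$ if and only if the nodes can be numbered so that:*

- *(W1) either $g=n-1$ and $1\cdots(n-1)\,1$ is critical, or $g=n$ and $1\cdots n\,1$ is critical;*
- *(W2) $a_{ij}<P_1[A_1]_{ij}$ for all $(i,j)\notin E$.*

*In that case $1\cdots n\,1$ and $1\cdots(n-1)\,1$ are the unique heaviest cycles of their respective lengths. This determines the numbering.*

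The exclusion of $g=n=2$ from Theorem A is necessary: the matrix $\left(\begin{smallmatrix}-1&0\\0&-2\end{smallmatrix}\right)$ attains the bound but violates condition 1. In [6] the exclusion is not written in the theorem, but the case is set aside in the proof and treated in Proposition 4.11. Here Theorem B covers it, because $\mathrm{DM}(2,2)=\mathrm{Wi}(2)$.

### What is new

The contribution is the proof. The only earlier proof I know is that of [6]. It first analyzes the critical graph using the bounds and cycle removal thresholds of [5]. It then finds an extremal walk by zero-sum, interlacing, exchange and transposition arguments. Finally it passes between $A$ and $A_1$ using visualization scalings and two perturbation lemmas.

Our proof of Theorem A replaces these steps by two devices.

- A rigidity property of optimal walks (Lemma 2) determines the extremal walk.
- An integer labelling of the arcs turns conditions 4 and 5 into a single inequality. Summing this inequality along a walk gives sufficiency and uniqueness.

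The proof also shows that condition 2 follows from the other five conditions. It gives, in Section 6, a criterion for the case $g=1$, which [6] leaves open.

Several ideas come from earlier work, and we prove all that we use of them. Lemma 1 is the walk interpretation of CSR terms from [7, 5], and the reformulation of $T_1$ after it appears in [4, 6]. The use of shortest heaviest walks and the count in Lemma 3 come from [5] and [6, Lemma 4.16]. Zero-sum arguments, which we need only for $g=n$ in Theorem B, were used for transients in [3].

We quote one textbook fact [1, §3.4]: in a strongly connected digraph of cyclicity $c$, every node lies on closed walks of all sufficiently large lengths divisible by $c$.

## 2. Translation into walks

Adding a constant to all entries of $A$ changes neither $T_1(A)$ nor any condition above. The same holds for a *scaling* $a_{ij}\mapsto a_{ij}+p_i-p_j$ with real $p_i$, which changes the weights of all walks from $i$ to $j$ by the same amount.

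**From now on $\lambda=0$.** Every closed walk then has weight at most $0$. A closed walk in the critical graph has weight exactly $0$. Indeed, each critical arc has a return path of opposite weight, so a negative closed walk there would yield a positive one.

**Lemma 1.** *Let $\mathcal Z$ be a set of critical cycles containing at least one cycle from each critical component. Then $(P_t)_{ij}$ is the greatest weight of a walk $W$ from $i$ to $j$ such that, for some $Z\in\mathcal Z$,*
$$W\text{ meets }Z\quad\text{and}\quad |W|\equiv t\pmod{|Z|}.\tag{1}$$

*Proof.* By definition, $(P_t)_{ij}$ is the greatest weight of a walk $XYX'$ from $i$ to $j$ in which $\gamma$ divides $|X|$ and $|X'|$, and $Y$ is a walk of length $t$ in the critical graph.

Given such a walk, take $Z\in\mathcal Z$ in the component of $Y$. Insert a critical closed walk that meets $Z$, repeated $\gamma$ times. The length is still $t$ modulo $\gamma$. By the quoted fact, inserting one more critical closed walk makes it $t$ modulo $\gamma|Z|$. Now (1) holds and the weight is unchanged.

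Conversely, given (1), insert consecutive copies of $Z$, of total length at least $t+\gamma$, so that the length becomes $t$ modulo $\gamma$. The inserted stretch contains $t$ consecutive arcs starting at a time divisible by $\gamma$. So the new walk has the form $XYX'$, and again the weight is unchanged. ∎

Call $(i,j,t)$ a *defect at time $t$* if $(A^t)_{ij}<(P_t)_{ij}$. A walk either meets a critical cycle or avoids all critical nodes, so Lemma 1 gives
$$B_N^t\le A^t\le P_t\oplus B_N^t.$$
Hence the expansion fails at $t$ exactly when there is a defect at time $t$. **For $T\ge1$, we have $T_1(A)=T$ if and only if the last defect occurs at time $T-1$.**

## 3. The extremal walk

Fix a modulus $\ell\ge1$. Two walks are *comparable* if they have the same first node, the same last node, and lengths congruent modulo $\ell$. A walk *beats* a comparable walk if it is heavier, or equally heavy and shorter. A *geodesic* is a walk that no walk beats. The following facts are immediate.

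- Comparable geodesics have the same weight and the same length.
- Every segment of a geodesic is a geodesic.
- A geodesic visits any given node at times distinct modulo $\ell$, and so at most $\ell$ times. Otherwise, deleting the closed walk between two congruent visits would beat it.

**Lemma 2 (rigidity).** *If $V=v_0v_1\cdots v_{\ell n-1}$ is a geodesic, then every geodesic starting at $v_0$ is an initial segment of $V$.*

*Proof.* The $\ell n$ pairs $(v_s,\ s\bmod\ell)$ are distinct, so they are all the possible pairs. Let $u_0u_1\cdots$ be a geodesic with $u_0=v_0$. For each index $r$ there is an $s\equiv r\pmod\ell$ with $v_s=u_r$. The geodesics $u_0\cdots u_r$ and $v_0\cdots v_s$ are comparable, so $s=r$. Thus $u_r=v_r$. ∎

Now let $(i,j,t)$ be a defect. By Lemma 1 there is a critical cycle $Z$, of length $\ell\le g$, such that some walk from $i$ to $j$ satisfying (1) has weight $(P_t)_{ij}$. Among these walks take the shortest ones. Among those, let $W$ be one that reaches $Z$ earliest. With modulus $\ell$,
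$$\text{every walk that beats }W\text{ misses }Z.\tag{2}$$
Split $W=UV$ at its first visit to $Z$, say at the node $z$. Replacing either part by a comparable walk retains $z$. So by (2), both $U$ and $V$ are geodesics.

**Lemma 3.** *We have $t\le \mathrm{DM}(g,n)-1$. If equality holds and $(g,n)\ne(2,2)$, then $\ell=g$, every node occurs exactly $g$ times in $V$, and every node outside $Z$ occurs exactly once in $U$.*

*Proof.* We have $|W|\ge t+\ell$. Otherwise, padding $W$ with copies of $Z$ would give a walk of length $t$ and weight $(P_t)_{ij}$.

Each node occurs at most $\ell$ times in each of $U$ and $V$, and all visits to $Z$ belong to $V$. Suppose a node outside $Z$ occurs in both $U$ and $V$. Then it occurs only once in $U$, since otherwise we could move a closed walk at that node from $U$ to $V$ and reach $Z$ earlier.

So each node of $Z$ occurs at most $\ell$ times in $W$, and each other node at most $\ell+1$ times. Therefore
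$$t+\ell+1\le |W|+1\le \ell n+(n-\ell).$$
This gives $t\le\mathrm{DM}(\ell,n)-1\le\mathrm{DM}(g,n)-1$. Equality forces all the counts to be attained. It also forces $\ell=g$ if $n\ge3$ or $g=1$. ∎

In particular $T_1(A)\le\mathrm{DM}(g,n)$, with equality if and only if there is a defect at time $\tau=\mathrm{DM}(g,n)-1$.

**Proposition 4.** *Suppose $g\ge2$, $n\ge3$ and $t=\tau$. Then $\gcd(g,n)=1$, and the nodes can be numbered so that $Z=1\cdots g\,1$ and $W$ has the same ends, length and weight as the walk*
$$W_0=(g+1)\cdots n\;(1\cdots n)^g .$$

*Proof.* By Lemma 3, $\ell=g$, $|U|=n-g$, and $V=v_0\cdots v_{gn-1}$ with $v_0=z$. So Lemma 2 applies to $V$.

*Step 1: $V$ is periodic and starts along $Z$.* Let $p>0$ be the first time at which $V$ returns to $z$. The tail $v_pv_{p+1}\cdots$ is a geodesic from $z$, so it is an initial segment of $V$. As $z$ occurs $g$ times in $V$, we can write $V$ as a word
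$$V=Q^{g-1}Q',$$
where $Q=v_0\cdots v_{p-1}$ and $Q'$ is a nonempty prefix of $Q$.

The path with $g-1$ arcs from $z$ along $Z$ is also a geodesic. No comparable walk is shorter, and a heavier one would form a positive closed walk with the remaining arc of $Z$. By Lemma 2, $Q$ therefore begins with the $g$ nodes of $Z$ in their cyclic order.

*Step 2: $g<n$.* Suppose $g=n\ge3$. Then $Q$ contains every node. It contains none twice, because $2(g-1)>g$. So $p=g$, and the geodesic $V$ visits $z$ at the congruent times $0$ and $g$, which is impossible.

*Step 3: the period is a Hamiltonian cycle.* A node $x\notin Z$ occurs $g+1$ times in $W$, so two of its visits are congruent modulo $g$. Deleting the closed walk between them beats $W$. By (2), all visits to $Z$ lie between these two visits. Thus
$$\text{the visit to }x\text{ in }U\text{ is congruent to a visit to }x\text{ in }Q',\tag{3}$$
with times measured along $W$.

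So $Q'$ contains every node outside $Z$. There is at least one such node, and $Q'$ is a prefix of $Q$, so $Q'$ also contains all of $Z$. Each of the $g$ blocks of $V$ therefore contains all $n$ nodes. Since $V$ has $gn$ letters, $Q=Q'$ lists each node once.

Number the nodes so that $Q=1\cdots n$. Then $Z=1\cdots g\,1$ and $V=(1\cdots n)^g$. The times $0,n,\dots,(g-1)n$ at which $V$ visits $1$ are distinct modulo $g$, so $\gcd(g,n)=1$.

*Step 4: the initial part.* The walk $W$ visits its first node $i\notin Z$ at time $0$. It visits $i$ in $Q'$ at time $(n-g)+(g-1)n+i-1$. By (3), $i\equiv1\pmod g$. Hence the segment $i\,(i+1)\cdots n\,1$ of $V$ is a geodesic comparable with $U$. The two have the same weight and the same length, so $n+1-i=n-g$ and $i=g+1$. Replacing $U$ by this segment gives $W_0$. ∎

## 4. Proof of Theorem A

In this section all congruences are modulo $g$. Put $Z=1\cdots g\,1$ and $H=1\cdots n\,1$. Each side of the equivalence provides a numbering in which
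$$\gcd(g,n)=1,\qquad Z\text{ is critical},\qquad H\text{ is a cycle of the digraph}.$$
If $T_1(A)=\mathrm{DM}(g,n)$, this is Proposition 4. If conditions 1, 3 and 6 hold, only the last assertion needs checking. Were an arc of $H$ missing, $Z$ would be the only cycle of $A_1$, and no walk of $A_1$ from $g+1$ to $n$ would meet it. The right side of condition 6 would then be $-\infty$.

Fix such a numbering, and scale so that $a_{i,i+1}=0$ for all $i<n$. Then
$$a_{g1}=0,\qquad a_{n1}=-h\ \text{ with }h\ge0.$$
The walk $W_0$ has length $\tau+g$ and weight $-gh$.

### The conditions in explicit form

A walk of $A_1$ from $i$ to $j$ that uses $(n,1)$ exactly $k$ times has weight $-hk$ and length congruent to $j-i+nk$. Such a walk meeting $Z$ exists for every $k\ge1$. For $k=0$ it exists exactly when $i\le g$. The only cycles of $A_1$ are $Z$ and $H$, which intersect, so Lemma 1 applies to $A_1$ with $\mathcal Z=\{Z\}$. It gives
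$$P_t[A_1]_{ij}=-h\,\kappa_t(i,j),$$
where $\kappa_t(i,j)$ is the least $k$ with $j-i+nk\equiv t$, subject to $k\ge0$ if $i\le g$ and $k\ge1$ if $i>g$.

Since $\kappa_\tau(g+1,n)=g$, condition 6 says that
$$(B_1^\tau)_{g+1,n}<-gh.\tag{4}$$

Give each pair $(i,j)$ a *label* $k_{ij}$ and a *span* $d_{ij}$:
$$k_{ij}=\begin{cases}0,&(i,j)\in F,\\ \kappa_1(i,j),&(i,j)\notin F,\end{cases}\qquad d_{ij}=j-i+nk_{ij}.$$
Always $d_{ij}\equiv1$ and $0\le k_{ij}\le g$. The value $k_{ij}=g$ requires $i>g$, $j\equiv i+1$ and $(i,j)\notin F$, hence $j\le g$.

Call $(i,j)$ a *shortcut* if $d_{ij}>1$. For a shortcut, let $Y_{ij}$ be the walk that follows $H$ from $i$ for $d_{ij}$ steps. It ends at $j$, uses $(n,1)$ exactly $k_{ij}$ times, and has weight $-hk_{ij}$.

The pairs that are not shortcuts are those of $E$, together with those of $F$ having $j<i$. Indeed, if $k_{ij}\ge1$, then $d_{ij}\le1$ only for $(n,1)$, whose label is $1$. If $k_{ij}=0$, then $d_{ij}\le 1$ means $j\le i+1$. Outside $F$ we then have $i\le g$ and $j\equiv i+1$, which leaves only $(i,i+1)$ and $(g,1)$.

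For all these pairs $a_{ij}\le-hk_{ij}$ holds automatically. There is equality on $E$, and a backward arc in $F$ closes a cycle whose other arcs have weight $0$.

The right side of condition 5 is $0$. So conditions 4 and 5 together say precisely that
$$a_{ij}<-hk_{ij}\quad\text{for every shortcut }(i,j).\tag{5}$$

For a walk $X$ from $i$ to $j$, let $K(X)$ be the sum of the labels of its arcs. Its spans add up to $j-i+nK(X)$, and this number is congruent to $|X|$. If (5) holds, then
$$w(X)\le-hK(X),\quad\text{strictly if }X\text{ uses a shortcut}.\tag{6}$$

### Necessity of conditions 1 and 3–6

Let $T_1(A)=\mathrm{DM}(g,n)$. Proposition 4 gives conditions 1 and 3. It also shows that $(g+1,n,\tau)$ is a defect, that $(P_\tau)_{g+1,n}=w(W_0)=-gh$, and that (2) holds for $W_0$. Since $B_1\le A$, inequality (4) follows.

Let $(i,j)$ be a shortcut. We locate $Y_{ij}$ as a segment of $W_0$.

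- If $k_{ij}<g$, start it in the first block $1\cdots n$. Replacing this segment by $(i,j)$ retains the first visit to the node $1\in Z$.
- If $k_{ij}=g$, then $i>g\ge j$. Start it in the initial part $(g+1)\cdots n$, so that it ends in the last block. Replacing this segment by $(i,j)$ retains $j\in Z$.

If $a_{ij}\ge-hk_{ij}$, the replacement gives a walk that beats $W_0$ and meets $Z$, contrary to (2). This proves (5).

### Sufficiency of conditions 1 and 3–6

Assume (4) and (5). By Lemma 1, $(P_\tau)_{g+1,n}\ge w(W_0)=-gh$. To obtain a defect at time $\tau$, it suffices to show that every walk $X$ of length $\tau$ from $g+1$ to $n$ has $w(X)<-gh$.

If all arcs of $X$ lie in $F$, this is (4). Otherwise its first arc outside $F$ starts at a node greater than $g$, so $K=K(X)\ge1$. From $n-g-1+nK\equiv\tau\equiv n-1$ we get $K\equiv0$, and hence $K\ge g$. The spans of $X$ therefore add up to at least
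$$n-g-1+ng=\tau+g>|X|.$$
So $X$ uses a shortcut, and (6) gives $w(X)<-hK\le-gh$.

### Condition 2 and uniqueness

We deduce both from (4) and (5).

A cycle without shortcuts increases the node number only by unit steps. Read from its smallest node, it therefore has the form $j\,(j+1)\cdots i\,j$. So it is $Z$, or $H$, or a cycle in $F$ whose length is divisible by $g$.

No critical cycle uses a shortcut $(i,j)$, since replacing that arc by $Y_{ij}$ would give a positive closed walk. Nor is there a critical cycle of length $g$ in $F$. Inserting $n-1$ copies of one into the path $(g+1)\cdots n$ would give a walk of $B_1$ of length $\tau$ and weight $0$, contrary to (4).

Thus $Z$ is the only critical cycle of length at most $g$. By the definition of $g$, every critical component contains such a cycle. Condition 2 follows.

A Hamiltonian cycle $X\ne H$ uses a shortcut, by the list of cycles above. Also $nK(X)\equiv n$, so $K(X)\ge1$. By (6), $w(X)<-h=w(H)$. Hence $A$ determines both $H$ and $Z$. Node $1$ is the only node of $Z$ whose predecessor on $H$ lies outside $Z$, so the numbering is determined. ∎

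## 5. Proof of Theorem B

### The case $g<n$

If $g<n-1$, then (W1) fails, and Lemma 3 gives $T_1(A)\le\mathrm{DM}(g,n)<\mathrm{Wi}(n)$.

If $g=n-1\ge2$, the statement is a case of Theorem A. Here $F$ is empty, conditions 1 and 5 are automatic, and condition 2 is redundant. Conditions 3 and 4 are (W1) and (W2). Condition 6 says only that all arcs of $1\cdots n\,1$ are present, which follows from (W2) at $(n,n)$.

If $g=1$ and $n=2$, Lemma 3 shows that a defect at time $1$ has $W=2\,1\,2$, where node $1$ carries a critical loop. Thus $a_{22}<a_{21}+a_{12}=P_1[A_1]_{22}$, which is (W2). Conversely, (W1) and this inequality give a defect at time $1$ by Lemma 1. They also give $a_{22}<0=a_{11}$, which proves uniqueness.

### The case $g=n$

There is a critical Hamiltonian cycle $H$ and no shorter critical cycle. Number the nodes along $H$, work modulo $n$, and scale so that the arcs of $H$ have weight $0$.

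Give each pair $(u,v)$ the label $k_{uv}\in\{0,\dots,n-1\}$ congruent to $v-u-1$. Call the arcs outside $H$ *chords*. A chord has label $k\ge1$ and closes a cycle of length $n-k$ with a path of $H$, so its weight is negative.

A walk from $i$ to $j$ has length congruent to $t$ exactly when its labels sum to $j-i-t$ modulo $n$. Any ordered list of chords can be joined by shortest paths along $H$ into a walk from $i$ to $j$, which we call *the walk of the list*. By Lemma 1, $(P_t)_{ij}$ is therefore the greatest total weight of a list of chords, with repetitions allowed, whose labels sum to $j-i-t$ modulo $n$. Call the lists attaining it *optimal*.

**The bound and necessity.** Let $(i,j,t)$ be a defect with $t\ge(n-1)^2$. The walk of every optimal list has length at least
$$t+n\ge n^2-n+1,\tag{7}$$
since otherwise it could be padded with copies of $H$ to length $t$. The walk of a list of $m$ chords has length at most $m+(m+1)(n-1)$. So every optimal list has $m\ge n-1$.

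No nonempty sublist of an optimal list has label sum $0$ modulo $n$, because deleting it would increase the weight. So, in any order, the $m$ partial sums of the labels are distinct and nonzero modulo $n$. Hence $m=n-1$, and the partial sums are all the nonzero residues. Swapping the first two chords leaves every partial sum but the first unchanged, so these two chords have the same label. As the order is arbitrary, all labels have a common value $k$. (This is the classical argument for longest zero-sum-free sequences in a cyclic group.)

The chords in the list also have equal weights, since otherwise a lighter one could be replaced by a heavier one. So for any chord $(u,v)$ of the list, $n-1$ copies of it form an optimal list. Writing $\delta$ for directed distance along $H$, the walk of this list has length
$$\delta(i,u)+(n-2)(n-k)+1+\delta(v,j)\ \le\ n^2-n+1.\tag{8}$$
Equality must hold in both (7) and (8). Thus $t=(n-1)^2$, which proves $T_1(A)\le\mathrm{Wi}(n)$. Moreover $u\equiv i-1$, $v\equiv j+1$ and $k=1$, the last being automatic when $n=2$. It follows that $i=j$.

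Rotate the numbering so that $i=j=n$. We have shown that the only optimal list consists of $n-1$ copies of $e=(n-1,1)$. Let $-h<0$ be the weight of $e$. The description by lists, applied to $A_1$, gives
$$P_1[A_1]_{uv}=-hk_{uv}.\tag{9}$$
If a chord $(u,v)\ne e$ had $a_{uv}\ge-hk_{uv}$, it could replace $k_{uv}$ copies of $e$ and give another optimal list. This proves (W2).

**Sufficiency and uniqueness.** Assume (W1) and (W2). The inequality at $(n,n)$ forces $e=(n-1,1)$ to be an arc, say of weight $-h<0$. So (9) holds. By (W2), a list with label sum $K$ has weight at most $-hK$, with equality only if all its chords are $e$.

For $i=j=n$ and $t=(n-1)^2$ we need $K\equiv-1$. So the only optimal list consists of $n-1$ copies of $e$. The shortest walk from $n$ to $n$ with these chords has length $n^2-n+1>t$. Hence $(n,n,t)$ is a defect, and $T_1(A)=\mathrm{Wi}(n)$.

A cycle of length $n-1$ has $K\equiv1$. Its weight is therefore at most $-h$, with equality only for $1\cdots(n-1)\,1$. Since chords have negative weight, $H$ is the unique heaviest Hamiltonian cycle. These two cycles determine the numbering. ∎

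## 6. The case $g=1$

Lemma 3 also gives a criterion for $g=1$, though not a normal form as explicit as Theorem A. Let $A_{\setminus z}$ be $A$ with row and column $z$ replaced by $-\infty$.

**Proposition 5.** *Let $\lambda=0$ and $g=1$. Then $T_1(A)=\mathrm{DM}(1,n)=2n-2$ if and only if there are nodes $i,j,z$ with $a_{zz}=0$ such that*
$$(A^{n-2})_{iz}<(A^{n-1})_{iz},\qquad (A^{n-2})_{zj}<(A^{n-1})_{zj},$$
$$(A_{\setminus z}^{\,2n-3})_{ij}<(A^{n-1})_{iz}+(A^{n-1})_{zj}.$$

*Proof.* Given a defect $(i,j,2n-3)$, Lemma 3 shows that $U$ and $V$ are geodesics modulo $1$, each of length $n-1$. This gives the first two inequalities. The third follows from $(A^{2n-3})_{ij}<w(U)+w(V)$.

Conversely, the loop at $z$ makes $(A^s)_{iz}$ and $(A^s)_{zj}$ nondecreasing in $s$. Deleting cycles shows that they are constant for $s\ge n-1$. A walk of length $2n-3$ from $i$ to $j$ either avoids $z$, or splits at $z$ into two parts, one of length at most $n-2$. In both cases its weight is less than $(A^{n-1})_{iz}+(A^{n-1})_{zj}$. By Lemma 1 this sum is at most $(P_{2n-3})_{ij}$, so $(i,j,2n-3)$ is a defect. ∎
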